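# A one-page proof of Dirksen's master bound for subgaussian dimensionality reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirksen's master bound says that a subgaussian map nearly preserves squared norms on an arbitrary subset of a Hilbert space, once the target dimension is large compared with the squared $\gamma_2$-functional of the set. We prove it from the definitions, together with the empirical process inequality on which it rests. The proof consists of one second-order Taylor estimate and one union bound, and it gives explicit constants. It uses no Bernstein inequality, no symmetrization, and no splitting into small and large deviations. A small modification gives the optimal dependence on the subgaussian parameter.

## 1. Statements and previous work

We write $\|Z\|_{\psi_2}=\inf\{K>0:\mathbb E e^{Z^2/K^2}\le 2\}$. Expanding the exponential shows that

$$\|Z\|_{\psi_2}\le K\quad\Longrightarrow\quad \mathbb EZ^2\le K^2,\qquad \mathbb EZ^4\le 2K^4. \tag{1}$$

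For a semi-metric space $(T,d)$, let

$$\gamma_2(T,d)=\inf\,\sup_{t\in T}\sum_{n\ge0}2^{n/2}d(t,\pi_n t).$$

The infimum is over *admissible* sequences of maps $\pi_n:T\to T$, those with $|\pi_0(T)|=1$ and $|\pi_n(T)|\le 2^{2^n}$.

As usual, a probability bound for a supremum over $T$ means the same bound for every countable subset of $T$. When the sample paths are continuous, as they are for random matrices, our proof bounds the supremum over all of $T$.

### 1.1 The theorems

Let $S$ be a subset of a real Hilbert space $H$. Following [6, Definition 4.4], a random linear map $\Phi:H\to\mathbb R^m$ is *subgaussian on $S$*, with parameter $\alpha\ge1$, if:

- the $m$ coordinate processes $([\Phi x]_i)_{x\in S}$ are independent;
- $\mathbb E\|\Phi x\|_2^2=\|x\|_H^2$ for all $x\in S$;
- $\|[\Phi x-\Phi y]_i\|_{\psi_2}\le\sqrt{\alpha/m}\,\|x-y\|_H$ for all $i$ and all $x,y\in S\cup\{0\}$.

Let $\xi:\Xi\to S$ be any surjection, and put

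$$d_\xi(s,t)=\|\xi(s)-\xi(t)\|_H,\qquad \Delta=\sup_{x\in S}\|x\|_H,\qquad \kappa_{S,\Phi}=\sup_{x\in S}\big|\|\Phi x\|_2^2-\|x\|_H^2\big|.$$

**Theorem A (master bound).** *Let $\Phi$ be subgaussian on $S$, let $\kappa>0$ and $0<\eta<1$, and put $D=\max\{\gamma_2^2(\Xi,d_\xi),\,\Delta^2\log(2/\eta)\}$. Then $\mathbb P(\kappa_{S,\Phi}\ge\kappa)\le\eta$ provided that*

$$m\ge 10^4\max\Big\{\frac{\alpha^2\Delta^2}{\kappa^2},\frac{\alpha}{\kappa}\Big\}\,D. \tag{2}$$

*In particular, for $\kappa\le\alpha\Delta^2$ and $\eta\le\frac12$ it suffices that*

$$m\ge C\alpha^2\kappa^{-2}\Delta^2\max\{\gamma_2^2(\Xi,d_\xi),\,\Delta^2\log(1/\eta)\}, \tag{3}$$

*with $C=2\cdot10^4$.*

Condition (3) is the condition of [6, Theorem 4.8]. It is printed there for all $0<\kappa,\eta<1$. However, the proof there tacitly needs our two provisos, up to constants, and the statement is false if either is dropped (Section 4). Condition (2) is the correct form for the whole range of parameters. The proviso on $\kappa$ is automatic when $\kappa<1\le\Delta$, as in all the restricted isometry and multiplicative error results of [6].

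In [6], the master bound is deduced from the following inequality, which is quoted from [7] and contains all the difficulty. We prove it in full generality.

**Theorem B** ([7, Theorem 5.5], [6, Theorem 3.2], here with explicit constants). *Let $X_1,\dots,X_m$ be independent real processes indexed by a semi-metric space $(T,d)$. Suppose that for all $i,s,t$,*

$$\|X_i(t)\|_{\psi_2}\le R,\qquad \|X_i(t)-X_i(s)\|_{\psi_2}\le d(s,t).$$

*Let $u\ge\frac12$, and put*

$$Q(t)=\sum_{i=1}^m\big(X_i(t)^2-\mathbb EX_i(t)^2\big),\qquad \Gamma=\gamma_2(T,d)+R\sqrt u .$$

*Then, with probability at least $1-e^{-u}$,*

$$\sup_{t\in T}|Q(t)|\le 200\,\Gamma^2+40\sqrt m\,R\,\Gamma .$$

### 1.2 Previous proofs

For subsets of the sphere, results of this kind are due to Gordon [8] in the Gaussian case, and to Klartag and Mendelson [10] and Mendelson, Pajor and Tomczak-Jaegermann [13] in the subgaussian case. The obstacle is that the increments of $Q$ are only subexponential, so direct chaining produces an unwanted $\gamma_1$-functional. I know of three ways around it.

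1. **Cutting the chain** (Dirksen [7], Bednorz [2]). Up to the level $2^n\approx m$, one chains $Q$ using Bernstein's inequality. Beyond that level, one chains the empirical $\ell_2$ norm using a second tail estimate. The two parts are then recombined.

2. **Symmetrization** (Mendelson [12]; see also [1]). One introduces random signs, splits each link into its large and small coordinates, and estimates order statistics.

3. **Removing the square** (Liaw, Mehrabian, Plan and Vershynin [11], after Schechtman [15]). For a matrix $A$ with independent isotropic subgaussian rows, one shows that $\|Ax\|_2-\sqrt m\|x\|_2$ has subgaussian increments, and then invokes the generic chaining tail bound.

The third route is the textbook proof [17, Chapter 9] and the simplest that I know. Its increment estimate has several stages. One first derives concentration of the norm from Bernstein's inequality. One then treats pairs of unit vectors, separately for large and small deviations. The small deviations need Bernstein's inequality again, and a lower bound on a random denominator. Finally, a geometric argument extends the estimate off the sphere.

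Jeong, Li, Plan and Yılmaz [9] followed this route, with a new Bernstein inequality, to improve $\alpha^2$ to the optimal order $\alpha\log(e\alpha)$. The recent extension to heavier-tailed rows in [5] follows it too.

### 1.3 What is new

The new contribution is the proof. We allow the bound on an increment $Q(t)-Q(s)$ to depend on the random values $Q(s)$ and $Q(t)$. Such a bound holds at *every* deviation level, by Taylor's formula (Step 1). Summing it along a chain bounds $Q$ in terms of itself, and the extra term is absorbed (Step 2).

Apart from this absorption, Step 2 is the standard proof of the chaining tail bound that the third route invokes. Thus Step 1 replaces all the other stages of that route. No result from the literature is used in Section 2.

The ingredients have precedents. Generic chaining is due to Talagrand [16], and starting the chain at a level determined by $u$ is as in [7]. Inequalities of the form $\mathbb Ee^{\lambda A-\lambda^2B}\le1$ are the basis of the theory of self-normalized sums [4]. Our inequality (5) is a two-variable relative of the bound $e^{y-y^2/2}\le1+y+y^2/2$ of Bercu and Touati [3]. Bounding a quadratic process in terms of itself is a familiar device, used for instance by Rudelson [14]. To my knowledge, the increment bound (4) and its use in chaining are new.

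## 2. The proof

We prove Theorem B first. We may assume that $R>0$ and $\gamma:=\gamma_2(T,d)<\infty$. Adjoin a root $o$ with $X_i(o)=0$ and $Q(o)=0$, and write $d(o,t)=R$ for $t\in T$. No triangle inequality involving $o$ will be used. Put $v=2R\sqrt m$.

### Step 1. One increment

*For all $s\in T\cup\{o\}$, $t\in T$ and $x,L>0$, with probability at least $1-2e^{-x}$,*

$$|Q(t)-Q(s)|\le \sqrt x\;d(s,t)\Big(L+\frac{Q(s)+Q(t)+v^2}{L}\Big). \tag{4}$$

For $a\in\mathbb R$, the function $f(y)=e^{ay-y^2/2}$ has $f''(y)=e^{a^2/2}(w-1)e^{-w/2}$, where $w=(y-a)^2$. Since $(w-1)e^{-w/2}\le2e^{-3/2}<\frac12$, Taylor's formula gives

$$e^{ay-y^2/2}\le 1+ay+\tfrac14\,y^2e^{a^2/2}\qquad\text{for all }a,y\in\mathbb R. \tag{5}$$

If $d(s,t)=0$, then $Q(s)=Q(t)$ almost surely and (4) holds. Otherwise put

$$a_i=\frac{X_i(t)-X_i(s)}{d(s,t)},\qquad b_i=X_i(t)+X_i(s),$$

$$A=\sum_i(a_ib_i-\mathbb Ea_ib_i)=\frac{Q(t)-Q(s)}{d(s,t)},\qquad B=\frac12\sum_ib_i^2+\frac14\sum_i\mathbb E\,b_i^2e^{a_i^2/2}.$$

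We have $\|a_i\|_{\psi_2}\le1$ and $\|b_i\|_{\psi_2}\le 2R$. By (1) and Cauchy–Schwarz,

$$\begin{aligned}
\tfrac12\sum_i b_i^2&\le\sum_i\big(X_i(s)^2+X_i(t)^2\big)\le Q(s)+Q(t)+2mR^2,\\
\mathbb E\,b_i^2e^{a_i^2/2}&\le\big(\mathbb Eb_i^4\;\mathbb Ee^{a_i^2}\big)^{1/2}\le 8R^2 .
\end{aligned}\tag{6}$$

Hence $B\le Q(s)+Q(t)+v^2$.

Now apply (5) with $a=a_i$ and $y=\lambda b_i$, take expectations, and use $1+z\le e^z$:

$$\mathbb E\,e^{\lambda a_ib_i-\lambda^2b_i^2/2}\le\exp\Big(\lambda\,\mathbb Ea_ib_i+\frac{\lambda^2}4\,\mathbb E\,b_i^2e^{a_i^2/2}\Big).$$

The pairs $(a_i,b_i)$ are independent, so multiplying over $i$ gives

$$\mathbb E\,e^{\lambda A-\lambda^2B}\le1\qquad\text{for every }\lambda\in\mathbb R.$$

By Markov's inequality with $\lambda=\pm\sqrt x/L$, we have $|A|\le\sqrt x\,(L+B/L)$ with probability at least $1-2e^{-x}$. This proves (4).

### Step 2. One chain

Choose an admissible sequence with $\sum_n2^{n/2}d(t,\pi_nt)\le\gamma+R/4$ for all $t$. Choose an integer $\ell\ge0$ with $u\le2^\ell\le2u$. For $t\in T$, put $t_{\ell-1}=o$ and $t_n=\pi_nt$ for $n\ge\ell$. For $n>\ell$ we have $d(t_{n-1},t_n)\le d(t,t_{n-1})+d(t,t_n)$. Therefore, as $u\ge\frac12$,

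$$\sum_{n\ge\ell}2^{n/2}d(t_{n-1},t_n)\le R\sqrt{2u}+(1+\sqrt2)\Big(\gamma+\frac R4\Big)\le\frac52\,\Gamma. \tag{7}$$

As $t$ varies, there are at most $4^{2^n}$ distinct pairs $(t_{n-1},t_n)$ at level $n$. Apply (4) to each of them, with

$$x=4\cdot2^n,\qquad L=20\Gamma+v .$$

Since $8e^{-4}\le(2e)^{-1}$, the probability that any of these inequalities fails is at most

$$\sum_{n\ge\ell}2\cdot4^{2^n}e^{-4\cdot2^n}\le\sum_{n\ge\ell}(2e)^{-2^n}\le e^{-u}\sum_{n\ge0}2^{-2^n}\le e^{-u}.$$

Suppose that none fails. Fix $t\in T$ and $N\ge\ell$, and let $M=\max_{\ell\le n\le N}|Q(t_n)|$, which is finite. Summing (4) along the chain from $Q(o)=0$, and using (7), we get

$$M\le5\Gamma\Big(L+\frac{2M+v^2}{L}\Big)\le 100\Gamma^2+5\Gamma v+\frac M2+5\Gamma v .$$

Subtracting $M/2$ from both sides shows that

$$|Q(t_N)|\le200\,\Gamma^2+20\,\Gamma v\qquad\text{for all }t\in T,\ N\ge\ell. \tag{8}$$

Finally, (1) gives $\mathbb E\sum_{n\ge\ell}(X_i(t_n)-X_i(t))^2\le\sum_{n\ge\ell} d(t,t_n)^2<\infty$. So $Q(t_N)\to Q(t)$ almost surely for each $t$, and for all $t$ simultaneously if the paths are continuous. Letting $N\to\infty$ in (8) proves Theorem B. ∎

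### Proof of Theorem A

Apply Theorem B with

$$T=\Xi,\quad X_i(t)=\sqrt m\,[\Phi\xi(t)]_i,\quad d=\sqrt\alpha\,d_\xi,\quad R=\sqrt\alpha\,\Delta,\quad u=\log(2/\eta). \tag{9}$$

Then $\sup_t|Q(t)|=m\,\kappa_{S,\Phi}$ and $\Gamma\le2\sqrt{\alpha D}$. Under (2), with probability at least $1-\eta$,

$$\kappa_{S,\Phi}\le\frac{800\,\alpha D}{m}+80\,\alpha\Delta\sqrt{\frac Dm}\le0.08\,\kappa+0.8\,\kappa<\kappa .$$

If $\kappa\le\alpha\Delta^2$, the first term of the maximum in (2) dominates. If $\eta\le\frac12$, then $\log(2/\eta)\le2\log(1/\eta)$. So in this range (3) implies (2). ∎

This completes the proof. The remaining two sections are complements.

## 3. The optimal dependence on $\alpha$

The same argument replaces $\alpha^2$ by $\alpha\log(e\alpha)$. This order was obtained, and shown to be optimal, in [9] for matrices each of whose rows is isotropic. Here we need only the weaker hypotheses of Theorem A.

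**Proposition C.** *In Theorem A, if $\kappa\le\Delta^2$, then (2) may be replaced by*

$$m\ge2\cdot10^4\,\alpha\log(e\alpha)\,\kappa^{-2}\Delta^2D .$$

*Proof.* Let $p=\log(e\alpha)\ge1$. Keep the choices (9) and the resulting variables $a_i,b_i$. We repeat Section 2 with $d$ and $R$ multiplied by $\sqrt p$. This replaces $a_i$ by $a_i/\sqrt p$, and $B$ by

$$B'=\frac12\sum_ib_i^2+\frac14\sum_i\mathbb E\,b_i^2e^{a_i^2/(2p)}.$$

The inequality $z^{1/p}\le1+z$, applied to $z=e^{a^2/2-p}$, gives

$$e^{a^2/(2p)}\le e+\alpha^{-1}e^{a^2/2}.$$

Also $\sum_i\mathbb EX_i(t)^2=m\|\xi(t)\|_H^2\le m\Delta^2$, so $\sum_i\mathbb Eb_i^2\le4m\Delta^2$. By (6), $\mathbb E\,b_i^2e^{a_i^2/2}\le8\alpha\Delta^2$. Hence

$$B'\le Q(s)+Q(t)+2m\Delta^2+(e+2)m\Delta^2\le Q(s)+Q(t)+9m\Delta^2 .$$

Thus (4) holds for the enlarged distance with $v=3\Delta\sqrt m$. The derivation of (8) did not use the value of $v$, and now $\Gamma\le2\sqrt{p\alpha D}$. So, with probability at least $1-\eta$,

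$$\kappa_{S,\Phi}\le\frac{800\,p\alpha D}{m}+120\,\Delta\sqrt{\frac{p\alpha D}{m}}\le0.04\,\kappa+0.85\,\kappa<\kappa .\qquad∎$$

## 4. The two provisos in (3) are necessary

Fix any constant $C$ in (3). In both examples $m=1$ and $\xi$ is the identity.

**The proviso on $\eta$.** Let $H=\mathbb R$, $S=\{1\}$ and $\Phi x=Zx$, where $Z$ equals $0$ with probability $\frac12$ and $\pm\sqrt2$ with probability $\frac14$ each. Then $\Phi$ is subgaussian on $S$ with $\alpha=2$, and $\gamma_2(S,d_\xi)=0$. For $\kappa=\frac12$, condition (3) reads $1\ge16C\log(1/\eta)$, which holds for $\eta$ close to $1$. But $\kappa_{S,\Phi}=|Z^2-1|=1$ always, so $\mathbb P(\kappa_{S,\Phi}\ge\kappa)=1>\eta$.

**The proviso on $\kappa$.** Let $S$ be the Euclidean ball of radius $\Delta=n^{-1/3}$ in $\mathbb R^n$. Let $\Phi x=\langle g,x\rangle$ for a standard Gaussian vector $g$, so that $\alpha=8/3$. Take $\kappa=\eta=\frac12$. The standard volumetric covering estimate gives $\gamma_2(S,d_\xi)=O(\Delta\sqrt n)$. The right side of (3) is therefore $O(n^{-1/3})$, and (3) holds for large $n$. But

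$$\kappa_{S,\Phi}\ge n^{-2/3}\big(\|g\|_2^2-1\big),$$

which tends to infinity in probability.
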